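\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newcommand{\X}{\mathcal{X}}
\newcommand{\vol}{\mathsf{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{The Core of a Social Network Can Be Empty,\\ but Only by a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$ agents of a social network have to be divided into $k$ parts of almost equal size, and each agent values a part by the number of her friends in it. A partition is in the \emph{core} if no coalition of the size of a part can leave and make all of its members strictly better off. Li, Micha, Nikolov and Shah asked whether the core is always non-empty for $k=2$.

We show that it is not. For every $k\ge 2$ there are networks in which every partition is blocked by a coalition whose members all gain a factor $51/50$, and $\Omega(n/k)$ friends on top of that. We then show that the possible gain is bounded by an absolute constant. For every $k$, every network has a partition such that every coalition has a member who gains at most a factor $16+\varepsilon$, plus a number of friends that depends only on $\varepsilon$. The best factor known before was $k$. The factor drops to $8+\varepsilon$ if an additive term of order $\log k$ is allowed.
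\end{abstract}

\section{Introduction}

Students are divided into classes, and guests are seated at tables. In such situations the sizes of the parts are fixed in advance, and each agent would like to share her part with as many of her friends as possible. A basic requirement is that the outcome be stable: there should be no set of agents, just large enough to fill a part, who would all have more friends if they formed a part of their own. The partitions with this property form the \emph{core}.

This model is due to Li, Micha, Nikolov and Shah~\cite{LMNS}. They showed that the core can be empty when there are at least three parts, and they left the case of two parts as an open question:
\begin{quote}
\emph{Does every graph have a bisection in the core?}
\end{quote}
They also introduced the \emph{$(\alpha,\beta)$-core}, in which an agent who currently has $u$ friends agrees to leave only if she is offered more than $\alpha u+\beta$. They proved that a minimum bisection is in the $(2,0)$-core and that, for $k$ parts and $n\ge k^2+k$ agents, the $(k,k-1)$-core is non-empty. Recently, Shah and Viswanathan~\cite{SV} lowered the factor for two parts from $2$ to $38/25$, for graphs with at least $240$ nodes.

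Two issues remain. For two parts, it was not known whether any approximation is needed. For many parts, the known factor grows linearly with $k$, and so it is essentially what a uniformly random partition achieves when all degrees are large. In this paper we settle both issues.

\smallskip\noindent\textit{Overview of our contribution.}
In Section~\ref{sec:empty} we answer the question of~\cite{LMNS} in the negative (see Theorem~\ref{thm:empty}). The answer is robust. For every $k\ge2$ we give explicit graphs whose $(51/50,\,n/(800k))$-core is empty. Hence a multiplicative loss is unavoidable, even if the additive loss may be any $o(n/k)$.

We then prove that the multiplicative loss need not grow with $k$. For every $\varepsilon>0$ there is a constant $C$ such that, for every graph and every $k\ge2$, both the $(8+\varepsilon,\,C\log k)$-core and the $(16+\varepsilon,\,C)$-core are non-empty (see Theorems~\ref{thm:log} and~\ref{thm:const}). The second guarantee is best possible up to the values of its two constants. Indeed, the factor cannot be $1$ by Theorem~\ref{thm:empty}, and for $k\ge3$ the additive term cannot be $0$, whatever the factor~\cite{LMNS}. Our upper bounds are existence results, and we do not claim a polynomial-time algorithm.

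The upper bounds start from a partition of minimal width, an idea that Auletta, Caragiannis, Ferraioli, Galdi and Persiano~\cite{ACFGP} used to study majority dynamics. They take a bisection of locally minimal width, deduce from a swap an inequality on the numbers of neighbors that nodes have on their own side, and then \emph{modify} the bisection to obtain the profile they need. We use a similar inequality, with a whole coalition moving in place of a swapped pair. If the partition must stay balanced, such a move is expensive, because an entire part has to be scattered to fill the places that the coalition leaves. We therefore minimize the width over partitions into \emph{any} number of groups of bounded size, where the move gives a factor $2$. Only afterwards do we restore the balance, by cutting every group into at most four large pieces.

\smallskip\noindent\textit{Related work.}
The closest works are~\cite{LMNS} and~\cite{SV}. Our Lemma~\ref{lem:minimal} is the analogue, for an unrestricted number of groups, of the computation by which~\cite{LMNS} places minimum bisections in the $(2,0)$-core. For general $k$, the paper~\cite{SV} obtains a partition in the $(k+\sqrt k,\widetilde O(k^{3/2}))$-core that is also approximately envy-free. We do not consider envy here. Other fairness notions for the same model are studied by Deligkas et al.~\cite{DEIKS}.

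Without the size constraint, the model is a symmetric additively separable hedonic game. The use of the total weight inside the parts as a potential for these games goes back to Bogomolnaia and Jackson~\cite{BJ}. Our counterexample imitates the three-person majority game of von Neumann and Morgenstern~\cite{vNM}. The work lies in realizing it with symmetric friendships, and with players that a partition is free to cut into pieces.

Partitions in which every node keeps many of its neighbors have a long history; see Ban and Linial~\cite{BL}, who also argue from minimum bisections. Ma and Wu~\cite{MW} proved that every graph has a bisection in which every node keeps a $1/4-o(1)$ fraction of its neighbors. Proposition~\ref{prop:split} is a version of their theorem for up to four parts of prescribed sizes. Its proof adapts theirs, and we give it in full.

\smallskip\noindent\textit{Preliminaries.}
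The social network is a finite simple graph $G=(V,E)$ with $n$ nodes, and $2\le k\le n$. We write $W(v,A)$ for the number of neighbors of node $v$ in the set $A$, and $W(A)$ for the number of edges with both endpoints in $A$. The \emph{width} of a partition of $V$ is the number of edges whose endpoints lie in different classes. A \emph{balanced $k$-partition} $\X$ has $k$ classes, called \emph{parts}, each of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. The \emph{utility} $u(v)$ of node $v$ in $\X$ is the number of neighbors of $v$ in its own part.

\begin{definition}[\cite{LMNS}]
A set $S$ of $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ nodes is \emph{$(\alpha,\beta)$-blocking} for $\X$ if $W(v,S)>\alpha u(v)+\beta$ for every $v\in S$. The \emph{$(\alpha,\beta)$-core} is the set of balanced $k$-partitions that have no $(\alpha,\beta)$-blocking set. The \emph{core} is the $(1,0)$-core.
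\end{definition}

We use two standard facts. The first is Hoeffding's inequality~\cite{H}. Suppose that $m$ trials are independent, or are draws without replacement from a finite population, and that each succeeds with probability at least $q$. Then fewer than $(q-\delta)m$ of them succeed with probability at most $e^{-2\delta^2m}$. The second is the integrality of network flows~\cite{Sch}. It implies that the entries of a non-negative matrix with integer row and column sums can be rounded up or down to integers without changing these sums.

\section{Graphs with an Empty Core}\label{sec:empty}

\begin{theorem}\label{thm:empty}
Let $k\ge2$ and let $N$ be a sufficiently large power of two. There is a graph with $n=40kN$ nodes whose $(51/50,\,N/20)$-core is empty. In particular, there are graphs with no bisection in the core.
\end{theorem}

The graph contains three teams. Two teams fit in one part and leave a little room for their fans, but three teams do not fit. The team that is left out can then lure away one of the other two, by offering it all of the spare room.

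\subsection{The Construction}

Let $H$ be Sylvester's Hadamard matrix of order $N/2$. It is symmetric, has entries $\pm1$, and satisfies $H^2=(N/2)I$. Set
\[
M=\begin{pmatrix}H&-H\\-H&H\end{pmatrix}.
\]
Then $M$ is symmetric, its rows sum to zero, and $\|Mt\|_2^2\le 2N\|t\|_2^2$ for every vector $t$. The graph has the following nodes and edges.
\begin{itemize}
\item There are three \emph{teams} $X_1,X_2,X_3$, each a clique of $19N$ nodes. Every label in $\{1,\dots,N\}$ is given to $19$ nodes of each team. Two nodes of different teams, with labels $a$ and $b$, are adjacent if and only if $M_{ab}=1$. So a team node has exactly $9.5N$ neighbors in each of the other two teams.
\item For each team $X_i$ there is a set $Y_i$ of $4N$ \emph{fans}. The neighborhood of each of them is $X_i$.
\item There are $11N$ isolated nodes.
\item There are $k-2$ further components, each a clique of $40N$ nodes.
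\end{itemize}
The number of nodes is $(57+12+11)N+40(k-2)N=40kN$.

Suppose, for the rest of this section, that $\X$ is in the $(51/50,N/20)$-core. All its parts have size $40N$. None of the $k-2$ further cliques is blocking, so each contains a node of utility at least $\frac{50}{51}(40N-1-N/20)\ge39N$. Hence each of them has more than $39N$ nodes in a single part. These $k-2$ parts are distinct, and each holds fewer than $N$ team nodes and fans. We call the other two parts the \emph{main} parts. If $R$ is one of them, then $R'$ denotes the other.

\subsection{Choosing Two Teams}

For a main part $R$, define
\[
x_i(R)=\frac{|X_i\cap R|}{N},\qquad y_i(R)=\frac{|Y_i\cap R|}{N},\qquad
f_i(R)=x_i(R)+y_i(R)+\frac12\sum_{j\ne i}x_j(R).
\]
We will see that $Nf_i(R)$ essentially bounds the utility of almost all nodes of $X_i\cap R$. Let $m_i=\max\{f_i(R),f_i(R')\}$. The sizes of the parts, the teams and the sets of fans give
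\begin{equation}\label{eq:basic}
\sum_{i=1}^3\bigl(x_i(R)+y_i(R)\bigr)\le40
\qquad\text{and}\qquad
f_i(R)+f_i(R')\le42 .
\end{equation}

\begin{definition}
Team $i$ is \emph{settled} in the main part $R$ if $x_i(R)>18.5$ and $y_i(R)>1.75$. It is \emph{free} if it is settled in neither main part.
\end{definition}

\begin{lemma}\label{lem:bounds}
Let $R$ be a main part and let $i\ne j$. Then:
\begin{enumerate}
\item[(a)] $f_i(R)+f_j(R)\le59$;
\item[(b)] $f_i(R)+f_j(R')\le55.5$;
\item[(c)] $m_1+m_2+m_3\le82$;
\item[(d)] if team $i$ is settled in $R$, then $f_i(R')<21.75$, $f_j(R)<29$, and team $j$ is not settled in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l$ be the third index. We omit the argument when it is $R$. For (a),
\[
f_i+f_j=\tfrac32(x_i+x_j)+x_l+y_i+y_j\le 40+\tfrac12(x_i+x_j)\le59 .
\]
In the sum in (b), teams $i$ and $j$ contribute at most $19$ each, team $l$ contributes at most $9.5$, and the fans contribute at most $8$.

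For (c), suppose first that all three maxima are attained in the same part. Their sum is then $2(x_1+x_2+x_3)+y_1+y_2+y_3\le80$. Otherwise we may name the teams and the parts so that $m_i=f_i(R)$, $m_j=f_j(R)$ and $m_l=f_l(R')$. By \eqref{eq:basic}, the sum is at most
\[
42+f_i+f_j-f_l=42+x_i+x_j+y_i+y_j-y_l\le82 .
\]

For (d), we have $f_i\ge x_i+y_i>20.25$. By \eqref{eq:basic}, it follows that $f_i(R')<21.75$, and that $R$ has no room for a second settled team. Finally,
\[
f_j\le(40-x_i-y_i)+\tfrac12x_i<40-9.25-1.75=29. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pair}
There are $i\ne j$ such that $m_i\le27.75$, $m_j\le29.5$, and team $j$ is free.
\end{lemma}

\begin{proof}
Number the teams so that $m_1\le m_2\le m_3$. The letters below refer to Lemma~\ref{lem:bounds}. By (c), $m_1\le82/3<27.75$. By (a) and (b), $m_2+m_3\le59$, and so $m_2\le29.5$. If team $2$ is free, take $(i,j)=(1,2)$. Assume from now on that team $2$ is settled in $R$.

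If team $1$ is not free, then it is settled in $R'$, by (d). Applying (d) to both main parts shows that team $3$ is free and that $m_3<29$. Take $(i,j)=(1,3)$.

If team $1$ is free and $m_2\le27.75$, take $(i,j)=(2,1)$.

We are left with the case $m_2>27.75$. Since $f_2(R')<21.75$, we have $f_2(R)>27.75$, and (b) gives $f_3(R')<27.75$. As $m_3\ge m_2$, it follows that $m_3=f_3(R)>27.75$. Hence team $3$ is not settled in $R'$, by the first claim of (d). Since team $2$ is settled in $R$, the other two claims of (d) show that $m_3<29$ and that team $3$ is not settled in $R$. Take $(i,j)=(1,3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:empty}}

Call a node $v\in X_l$ \emph{typical} if $u(v)\le(m_l+0.1)N$, or if $v$ lies outside the main parts. In the latter case $u(v)<N$.

We first bound the number of team nodes that are not typical. Fix a team $l$ and a main part $R$. Let $t_b\le38$ be the number of nodes of $R$ that have label $b$ and belong to the other two teams. A node $v\in X_l\cap R$ with label $a$ has $\sum_b t_b(1+M_{ab})/2$ neighbors among the nodes of these two teams in $R$. Therefore
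\[
u(v)\le Nf_l(R)+\tfrac12(Mt)_a .
\]
Since $\|Mt\|_2^2\le2\cdot38^2N^2$, at most $50\cdot38^2$ labels $a$ have $(Mt)_a>N/5$. So the number of team nodes that are not typical is bounded by an absolute constant, and it is at most $N/100$ when $N$ is large.

Take $i$ and $j$ from Lemma~\ref{lem:pair}. We claim that at least $2.25N$ fans in $Y_j$ have utility at most $18.5N$. This holds for all $4N$ of them, unless some part contains more than $18.5N$ nodes of $X_j$. Such a part is a main part. It contains at most $1.75N$ nodes of $Y_j$, because team $j$ is free, and the other nodes of $Y_j$ have utility below $0.5N$. This proves the claim.

Let $S$ consist of all typical nodes of $X_i\cup X_j$, together with as many of these fans as are needed to make $|S|=40N$. The number of fans needed is between $2N$ and $2.01N$, so $S$ exists. A node of $S\cap(X_i\cup X_j)$ has at least $19N-1+9.5N-N/100\ge28.48N$ neighbors among the team nodes of $S$. A node of $S\cap X_j$ is also adjacent to all the fans in $S$. In units of $N$, we obtain the following bounds.
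\begin{center}
\begin{tabular}{l|c|c|c}
 & $u(v)$ at most & $\frac{51}{50}u(v)+\frac N{20}$ at most & $W(v,S)$ at least\\[2pt]\hline
$v\in S\cap X_i$ & $27.85$ & $28.457$ & $28.48$\\
$v\in S\cap X_j$ & $29.6$ & $30.242$ & $30.48$\\
$v\in S\cap Y_j$ & $18.5$ & $18.92$ & $18.99$
\end{tabular}
\end{center}
Thus $S$ is $(51/50,N/20)$-blocking, contrary to the choice of $\X$. \qed

\section{A Constant Factor for Any Number of Parts}\label{sec:upper}

Our positive results are the following two theorems.

\begin{theorem}\label{thm:log}
For every $\varepsilon>0$ there is a constant $C$ such that, for every graph and every $2\le k\le n$, the $(8+\varepsilon,\,C\log k)$-core is non-empty.
\end{theorem}

\begin{theorem}\label{thm:const}
For every $\varepsilon>0$ there is a constant $C$ such that, for every graph and every $2\le k\le n$, the $(16+\varepsilon,\,C)$-core is non-empty.
\end{theorem}

This section develops the tools common to both theorems and proves the first. The second needs one more ingredient, and it is proved in Section~\ref{sec:const}.

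Throughout, let $s=\lfloor n/k\rfloor$. A node of a blocking set has at most $s$ neighbors in that set. Hence every balanced $k$-partition is in the $(\alpha,\beta)$-core if $s\le\beta$, and we may always assume that $s>\beta$.

\subsection{Minimum Groupings}

\begin{definition}
A \emph{grouping} is a partition of $V$ into any number of non-empty \emph{groups}, each with at most $s$ nodes. It is \emph{minimum} if it has the smallest width among all groupings and, subject to this, the fewest groups.
\end{definition}

Fix a minimum grouping, and let $p(v)$ be the number of neighbors of $v$ in its own group. The next lemma plays the role of the swap inequality for minimum bisections in~\cite{ACFGP}.

\begin{lemma}\label{lem:minimal}
At most one group has $s/2$ or fewer nodes. Moreover, every set $S$ of at most $s$ nodes satisfies
\[
W(S)\le\sum_{v\in S}p(v).
\]
\end{lemma}

\begin{proof}
Two groups with at most $s/2$ nodes each could be merged without increasing the width. This proves the first claim.

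For the second, remove the nodes of $S$ from their groups and make $S$ a new group. The result is a grouping. Let $I$ be the number of edges inside $S$ whose endpoints were in the same group. Exactly $\sum_{v\in S}p(v)-2I$ edges become cut, and exactly $W(S)-I$ edges cease to be cut. The width cannot decrease, so $W(S)\le\sum_{v\in S}p(v)-I$.
\end{proof}

It is therefore enough to find a balanced partition that preserves a constant fraction of the values $p(v)$.

\begin{lemma}\label{lem:criterion}
Let $\tau>0$ and $b\ge0$. Suppose that a balanced $k$-partition satisfies
\[
\sum_{v\in S}u(v)\ge\tau\sum_{v\in S}p(v)-bs
\]
for every set $S$ of $s$ nodes. Then it is in the $(2/\tau,\,1+2b/\tau)$-core.
\end{lemma}

\begin{proof}
Suppose that there is a blocking set, and delete one of its nodes if it has $s+1$ of them. We obtain a set $S$ of $s$ nodes in which $W(v,S)>\frac2\tau(u(v)+b)$ for every $v\in S$. Summing over $S$ gives $2W(S)>2\sum_{v\in S}p(v)$. This contradicts Lemma~\ref{lem:minimal}.
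\end{proof}

\subsection{Packing the Groups}

We next decide how many nodes each group sends to each part. Listing the groups in a row and cutting the row into $k$ intervals does not work. It may cut a tiny piece off many groups, and the nodes in these pieces may form a blocking set. The following lemma avoids tiny pieces.

\begin{lemma}\label{lem:packing}
Let $0<g_1\le\dots\le g_m\le s$, with $g_i>s/2$ for $i\ge2$. Let $c_1,\dots,c_k\ge s$ satisfy $\sum_jc_j=\sum_ig_i$. There is a non-negative real matrix $(a_{ij})$ with row sums $g_i$ and column sums $c_j$ in which every non-zero entry satisfies $a_{ij}\ge g_i/4$. If $g_1\le s/2$, then the first row has only one non-zero entry.
\end{lemma}

\begin{proof}
We treat the groups as divisible, and we place them in order into parts of capacities $c_1,\dots,c_k$. At each step, let $c$ be the room left in the current part. Let $g$ be the size of the current group, and let $r$ be its unplaced amount. Earlier groups are fully placed, and later groups are untouched. We maintain that at least one of the following holds:
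\begin{enumerate}
\item[(I1)] $r=g>s/2$ and $c\ge s/4$;
\item[(I2)] $r\ge g/2$ and $c\ge s/2$;
\item[(I3)] $r\ge g/4$ and $c\ge 3s/4$.
\end{enumerate}
Initially (I3) holds. Each condition implies $r\ge g/4$ and $c\ge g/4$. When the current part is the last one, we put everything that remains into it and stop. Until then we distinguish three cases.

\smallskip\noindent\emph{Case A: $r\le c-s/4$.}
Place all of $r$ in the current part, and pass to the next group. Then (I1) holds. If $g_1\le s/2$, this case applies at the first step, which gives the last claim of the lemma.

\smallskip\noindent\emph{Case B: $r\ge c+g/4$.}
Fill the current part from the current group, and pass to the next part. Then (I3) holds.

\smallskip\noindent\emph{Case C: $c-s/4<r<c+g/4$.}
We first check that
\begin{equation}\label{eq:caseC}
r\ge g/2\qquad\text{and}\qquad c\ge(g+s)/4 .
\end{equation}
Under (I1), we have $r=g$ and $c>3g/4\ge(g+s)/4$. Under (I2), both bounds are immediate. Under (I3), the second is immediate, and $r>c-s/4\ge s/2\ge g/2$.

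The total unplaced amount is at least $c+s>r$, so there is a next group. Its size $g'$ satisfies $g'\ge g$ and $g'>s/2$. Set
\[
\pi=\min\{r-g/4,\ c-g'/4\}.
\]
Fill the current part with an amount $\pi$ of the current group and an amount $c-\pi$ of the next group. Put the remaining $r-\pi$ of the current group in the next part. Then pass to the next group and the next part.

The three pieces are large enough: $\pi\ge g/4$ by \eqref{eq:caseC}, while $c-\pi\ge g'/4$ and $r-\pi\ge g/4$ by the choice of $\pi$. It remains to check the invariant.

If $\pi=r-g/4$, the new part has received $g/4\le s/4$, so it has room at least $3s/4$. Also $c-\pi<(s+g)/4\le3g'/4$, so at least $g'/4$ of the new group is unplaced. Thus (I3) holds.

If $\pi=c-g'/4$, the new part has received $r-c+g'/4<(g+g')/4\le s/2$. Exactly $3g'/4$ of the new group is unplaced. Thus (I2) holds.
\end{proof}

By Lemma~\ref{lem:minimal}, we can apply Lemma~\ref{lem:packing} to the sizes of the groups and the sizes of the parts of a balanced $k$-partition. We round the resulting matrix to an integer matrix with the same row and column sums. It prescribes how many nodes each group sends to each part, and it has the following property.
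\begin{itemize}
\item[(P)] Either a group is sent to a single part, or it has size $g>s/2$ and is cut into at most four pieces, each of size at least $g/4-1$.
\end{itemize}
Every way of choosing pieces of the prescribed sizes gives a balanced $k$-partition. If the group of $v$ is not cut, then $u(v)\ge p(v)$.

\subsection{Proof of Theorem~\ref{thm:log}}

Let $\tau=2/(8+\varepsilon)$, and define $\delta\in(0,1/8)$ by $\tau=1/4-2\delta$. Set
\[
L=\delta^{-2}\ln(2k/\delta^2)\qquad\text{and}\qquad\beta=1+2(L+1)/\tau .
\]
Then $\beta\le C\log k$ for a constant $C$ that depends only on $\varepsilon$. We may assume that $s>\beta\ge4/\delta$. By (P), every group that is cut has size $g>2/\delta$.

Cut each group into pieces of the prescribed sizes uniformly at random. Consider a node $v$ in a group that is cut, and condition on the piece that receives $v$. If this piece has size $a$, then its other nodes are a uniformly random subset of the rest of the group, of density
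\[
\frac{a-1}{g-1}\ge\frac14-\frac2g\ge\frac14-\delta .
\]
By Hoeffding's inequality, $\Pr[u(v)<\tau p(v)]\le e^{-2\delta^2p(v)}$. The same bound holds trivially in the groups that are not cut.

Define the \emph{shortfall} of $v$ as $\max\{0,\tau p(v)-u(v)\}$. If $p(v)\ge L$, then its expectation is at most
\[
p(v)e^{-2\delta^2p(v)}\le\delta^{-2}e^{-\delta^2L}=\frac1{2k}.
\]
So there is an outcome in which the nodes with $p(v)\ge L$ have total shortfall at most $n/(2k)\le s$. Every other node has shortfall at most $L$. Hence every set of $s$ nodes has total shortfall at most $(L+1)s$. The theorem follows from Lemma~\ref{lem:criterion} with $b=L+1$. \qed

\section{Removing the Dependence on the Number of Parts}\label{sec:const}

A random cut treats only a small fraction of the nodes badly. When $k$ is large, however, these nodes may be numerous enough to form a coalition. To prove Theorem~\ref{thm:const} we therefore need a guarantee for every node. We obtain it, at the cost of a factor $2$, with the method of Ma and Wu~\cite{MW}.

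\begin{prop}\label{prop:split}
For every $\delta\in(0,1/16)$ there is a constant $D$ with the following property. Let $F$ be a graph with $g\ge D$ nodes. Let $a_1,\dots,a_h\ge g/4-1$ be integers with sum $g$, where $h\le4$. Then the nodes of $F$ can be divided into pieces of sizes $a_1,\dots,a_h$ so that every node $v$ of degree $d(v)\ge D$ has at least $(1/8-2\delta)\,d(v)$ neighbors in its own piece.
\end{prop}

\begin{proof}
Let $\tau=1/8-2\delta$, and write $\vol(A)=\sum_{v\in A}d(v)$. Call a node \emph{heavy} if its degree is at least $D$. We build the pieces as color classes, in four steps.

\smallskip\noindent\emph{Step 1: a random partial coloring.}
Each node independently receives each of the $h$ colors with probability $1/4-\delta$, and otherwise stays blank. Let $U$ be the set of heavy nodes $v$ that have fewer than $(1/4-2\delta)d(v)$ neighbors of some color. By Hoeffding's inequality, if $D$ is large enough, then
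\[
\mathbb E[\vol(U)]\le\sum_{v\text{ heavy}}4d(v)e^{-2\delta^2d(v)}\le\delta^4g/2 .
\]
Also, some color is used more than $(1/4-\delta/2)g$ times with probability at most $4e^{-\delta^2g/2}<1/2$. By Markov's inequality, we can fix an outcome in which $\vol(U)\le\delta^4g$ and every color is used at most $(1/4-\delta/2)g$ times.

\smallskip\noindent\emph{Step 2: erasing colors.}
While some heavy colored node $v$ has fewer than $\tau d(v)$ neighbors of its own color, make $v$ blank. Let $Z$ be the set of nodes erased in this way.

Consider the edges that were monochromatic after Step~1 and have an endpoint in $Z$. Charging each of them to the endpoint that is erased first shows that there are at most $\tau\vol(Z)$ of them. On the other hand, each node $v\in Z\setminus U$ is incident to at least $(1/4-2\delta)d(v)$ of them. Hence
\[
(1/8-\delta)\vol(Z\setminus U)\le\tau\vol(Z\setminus U)+\tau\vol(U).
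\]
Since $1/8-\delta-\tau=\delta$, we get $\vol(Z)\le(1+\tau/\delta)\vol(U)\le\delta^3g$.

\smallskip\noindent\emph{Step 3: a minimum cut for the exposed nodes.}
Call a heavy blank node $v$ \emph{exposed} if it now has fewer than $\tau d(v)$ neighbors of some color. Let $T$ be the set of exposed nodes. A node $v\in T\setminus U$ has more than $(1/4-2\delta-\tau)d(v)=d(v)/8$ neighbors in $Z$. Therefore
\[
\vol(T)\le\vol(U)+8\vol(Z)\le9\delta^3g .
\]
Let $T^+$ consist of $T$ and all blank neighbors of nodes of $T$. Then $|T^+|\le2\vol(T)\le18\delta^3g\le\delta g/4$.

Color the nodes of $T^+$ so as to minimize the number of edges that join two nodes of different colors. All neighbors of a node $v\in T$ are now colored. By minimality, the color of $v$ is a most frequent one among them. So $v$ has at least $d(v)/4$ neighbors of its own color.

\smallskip\noindent\emph{Step 4: completing the pieces.}
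Color $i$ has been used at most $(1/4-\delta/4)g\le g/4-1\le a_i$ times, provided that $D\ge4/\delta$. Color the remaining blank nodes arbitrarily, so that color $i$ is used exactly $a_i$ times for every $i$.

\smallskip
No color is erased or changed after Step~2. Let $v$ be a heavy node. If $v$ is colored at the end of Step~2, then it has at least $\tau d(v)$ neighbors of its own color. If it is blank and not exposed, then it has that many neighbors of every color. If it is exposed, then the bound holds by Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $\tau=2/(16+\varepsilon)$, and define $\delta\in(0,1/16)$ by $\tau=1/8-2\delta$. Take $D$ from Proposition~\ref{prop:split}, and set $C=1+2D$. We may assume that $s>C$. By (P), every group that is cut has more than $D$ nodes.

Apply Proposition~\ref{prop:split} to the subgraph induced by each such group, with the prescribed sizes. The degree of $v$ in this subgraph is $p(v)$. The resulting balanced $k$-partition therefore satisfies $u(v)\ge\tau p(v)-\tau D$ for every node $v$. By Lemma~\ref{lem:criterion} with $b=\tau D$, it is in the $(16+\varepsilon,C)$-core.
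\end{proof}

\section{Conclusions and Open Problems}

We have shown that a social network need not have a bisection in the core. We have also shown that an absolute constant factor, together with an absolute constant additive term, restores stability for every number of parts.

We have not determined the best constants. For fixed $k$ and an additive term that is $o(n)$, the best factor lies between $51/50$ and $8$. For $k<8$ the upper bounds of~\cite{LMNS,SV} are smaller, and for $k=2$ the range is now from $51/50$ to $38/25$. It would be interesting to close these gaps.

Two further questions concern algorithms and envy. Lemma~\ref{lem:minimal} needs only local minimality, but finding an improving move amounts to finding a dense subgraph of bounded size. Can a factor independent of $k$ be achieved in polynomial time? And can such a factor be combined with approximate envy-freeness, as the factor $k+\sqrt k$ is in~\cite{SV}?

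\end{document}
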